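\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\allowdisplaybreaks[4]

\title{A short proof of the recursion for $(-1)^{k}m_{2^{k}1^{l}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qu and Xin found a recursion for $(-1)^{k}m_{2^{k}1^{l}}$ in terms of the
operators $C_a$ of Haglund, Morse, and Zabrocki, and deduced that
$(-1)^{k}\nabla m_{2^{k}1^{l}}$ is Schur positive. In this paper, we prove
their recursion by a short generating function computation. It uses only
the definition of $C_a$ and the product formulas for the elementary and
complete symmetric functions. As a corollary, the weights in the parking
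function interpretation of $(-1)^{k}\nabla m_{2^{k}1^{l}}$ are given
explicitly by tilings of a strip with squares and dominoes.
\end{abstract}

\maketitle

\noindent
{\small\emph{Mathematics subject classification}: 05E05; 05A15; 05E10.}

\section{Introduction}

Call a symmetric function Schur positive when its Schur coefficients lie
in $\mathbb{N}[q,t]$. Many such functions come from the operator $\nabla$
of Bergeron and Garsia \cite{BG}. The basic example is $\nabla e_n$, which
Haiman \cite{Hai} identified with the bigraded Frobenius characteristic of
the diagonal harmonics. A formula for it as a sum over parking functions
was conjectured in \cite{HHLRU}, refined by Haglund, Morse, and Zabrocki
\cite{HMZ}, and proved by Carlsson and Mellit \cite{CM}.

The refinement rests on the operators
\begin{equation}\label{e-C}
C_{a}f[X]=\left(-\frac{1}{q}\right)^{a-1}
f\left[X-\frac{1-\frac{1}{q}}{z}\right]H(z)\Bigg|_{z^{a}},
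\qquad H(z)=\sum_{n\geq0}h_nz^n.
\end{equation}
Section 2 collects our notation. For a composition
$\alpha=(\alpha_1,\dots,\alpha_r)$, put
$C_\alpha=C_{\alpha_1}\cdots C_{\alpha_r}(1)$. It is shown in \cite{HMZ} that
\begin{equation}\label{e-en}
e_n=\sum_{\alpha\vDash n}C_\alpha.
\end{equation}

\begin{thm}\cite[Compositional Shuffle Theorem]{CM}\label{t-shuffle}
For $\alpha\vDash n$,
$$\nabla C_{\alpha}=\sum_{\substack{P\in\mathcal{PF}_{n}\\ touch(P)=\alpha}}
q^{dinv(P)}t^{area(P)}F_{ides(P)}.$$
\end{thm}

The right side is an $\mathbb{N}[q,t]$-combination of LLT polynomials
\cite[Remark 6.5]{Hag}, and these are Schur positive by \cite{GH}. So
$\nabla f$ is Schur positive whenever $f$ is $C$-positive, that is, an
$\mathbb{N}[q]$-combination of the $C_\alpha$. This suggests an approach to
a conjecture of Bergeron, Garsia, Haiman, and Tesler.

\begin{cnj}\cite[Conjecture IV]{BGHT}\label{c-m}
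For every partition $\mu$, the function $(-1)^{|\mu|-l(\mu)}\nabla m_\mu$
is Schur positive.
\end{cnj}

Sergel carried out this approach for one-row shapes \cite{Ser1} and for
hooks \cite{Ser2}. Qu and Xin settled the two-column case by the following
recursion, which is the main theorem of their paper.

\begin{thm}\cite[Theorem 1.9]{QX}\label{t-main}
For integers $k\geq1$ and $l\geq0$,
$$(-1)^{k}m_{2^{k}1^{l}}=\binom{k+l}{k}e_{2k+l}
+q\sum_{i=1}^{k}\sum_{j=0}^{l}\binom{i-1+j}{i-1}
C_{2i+j}\big((-1)^{k-i}m_{2^{k-i}1^{l-j}}\big).$$
\end{thm}

Since $m_{1^l}=e_l$, induction on $k$ and \eqref{e-en} give the following.

\begin{cor}\cite{QX}\label{c-pos}
For all $k,l\geq0$, the function $(-1)^{k}m_{2^{k}1^{l}}$ is $C$-positive,
and hence $(-1)^{k}\nabla m_{2^{k}1^{l}}$ is Schur positive.
\end{cor}

The proof in \cite{QX} first computes the adjoint of $C_a$ and pairs the
recursion with each $h_\lambda$. It then evaluates a constant term in four
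variables by partial fractions, and ends with a case analysis of binomial
coefficients. Recently Qiu and Zhang \cite{QZ} proved Conjecture \ref{c-m}
in full. They use a different recursion, indexed by labelled multisets,
which they derive from power sum expansions over set partitions and
commutation rules for $C_a$. It gives a $C$-expansion over
$\mathbb{Q}_{\geq0}[q]$, and a separate integrality theorem completes
their argument.

Our contribution is a direct proof of Theorem \ref{t-main}, for all $k$ and
$l$ at once. The generating function of the $(-1)^km_{2^k1^l}$ is a product
$\prod_iD(x_i)$ with $D$ quadratic. The substitution in \eqref{e-C}
multiplies this product by $D(1/(qz))/D(1/z)$, while the binomial
coefficients in the recursion sum to $1/D(1/(qz))$. Thus $q$ cancels, and
what remains follows from the inverse relation between the $e_n$ and the
$h_n$. Remark \ref{r-credit} describes the antecedents of this
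cancellation in \cite{HMZ} and \cite{QX}.

The generating function also makes the parking function weights explicit.
Let $\mathcal{T}_{k,l}$ be the set of tilings of a row of cells
$1,\dots,2k+l$ by $k$ dominoes and $l$ squares. For $T\in\mathcal{T}_{k,l}$
and $\alpha\vDash 2k+l$, let $run(\alpha,T)$ be the largest $r$, with
$0\leq r\leq l(\alpha)$, such that each of the cells
$\alpha_1,\ \alpha_1+\alpha_2,\ \dots,\ \alpha_1+\cdots+\alpha_r$ is the
right half of a domino of $T$. Set
$$W_{k,l}(\alpha)=\sum_{T\in\mathcal{T}_{k,l}}[run(\alpha,T)+1]_q.$$

\begin{cor}\label{c-pf}
For integers $k\geq1$ and $l\geq0$,
$$(-1)^{k}\nabla m_{2^{k}1^{l}}=\sum_{P\in\mathcal{PF}_{2k+l}}
W_{k,l}(touch(P))\,q^{dinv(P)}t^{area(P)}F_{ides(P)}.$$
\end{cor}

When $l=0$ there is a single tiling, and $run(\alpha,T)$ is the number of
even parts at the start of $\alpha$. This recovers
\cite[Corollary 1.11]{QX}.

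\begin{exa}
Take $k=2$ and $l=1$. In the three tilings, the right halves of the
dominoes occupy the cells $\{2,4\}$, $\{2,5\}$ and $\{3,5\}$. For
$\alpha=(2,3)$ the partial sums are $2,5$, so the runs are $1,2,0$ and
$$W_{2,1}(2,3)=[2]_q+[3]_q+[1]_q=3+2q+q^2.$$
In the same way $W_{2,1}(3,2)=3+q+q^2$ and $W_{2,1}(5)=3+2q$.
\end{exa}

Section 2 fixes notation and records two standard identities. Section 3
proves Theorem \ref{t-main}, without using any of the results quoted above.
Section 4 deduces Corollary \ref{c-pf}.

\section{Definitions}
General references for this section are \cite{Hag} and \cite{Mac}.

\subsection{Basic Definitions}
Let $\Lambda$ be the ring of symmetric functions in $X=x_1+x_2+\cdots$ over
$\mathbb{Q}(q,t)$. As usual, $m_\mu$, $e_n$, $h_n$, $p_n$ and $s_\lambda$
are the monomial, elementary, complete, power sum and Schur functions. We
write $\alpha\vDash n$ for a composition of $n$, $l(\alpha)$ for its number
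of parts, and $[n]_q=1+q+\cdots+q^{n-1}$. The empty composition has
$C_\emptyset=1$. The coefficient of $z^a$ in $G$ is denoted $G|_{z^a}$.

\begin{dfn}
The \textbf{plethystic substitution}
$f\mapsto f\big[X-\frac{1-1/q}{z}\big]$ is the $\mathbb{Q}(q,t)$-algebra
homomorphism $\Lambda\to\Lambda[z^{-1}]$ sending $p_r$ to
$p_r+(qz)^{-r}-z^{-r}$. On a power series with coefficients in $\Lambda$,
this map and the operators $C_a$ act coefficient by coefficient.
\end{dfn}

The next two definitions play no part in the proof of
Theorem \ref{t-main}.

\begin{dfn}
The \textbf{nabla operator} acts linearly on $\Lambda$ and multiplies the
modified Macdonald polynomial $\tilde H_\mu$ by $t^{n(\mu)}q^{n(\mu')}$,
where $n(\mu)=\sum_i(i-1)\mu_i$.
\end{dfn}

\begin{dfn}
A \textbf{parking function} $P\in\mathcal{PF}_n$ consists of integers
$a_1,\dots,a_n$ with $a_1=0$ and $0\leq a_{i+1}\leq a_i+1$, together with a
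permutation $w_1\cdots w_n$ such that $w_i<w_{i+1}$ whenever
$a_{i+1}=a_i+1$. Its statistics are as follows.
\begin{itemize}
\item $area(P)=a_1+\cdots+a_n$.
\item $dinv(P)$ counts the pairs $i<j$ with $a_i=a_j$ and $w_i<w_j$, or
with $a_i=a_j+1$ and $w_i>w_j$.
\item $touch(P)$ lists the lengths of the blocks obtained by cutting
$a_1\cdots a_n$ in front of each zero.
\item $ides(P)$ is the set of $j$ such that $j+1$ precedes $j$ when the
$w_i$ are listed by decreasing $a_i$, with ties broken by decreasing $i$.
\end{itemize}
For $S\subseteq\{1,\dots,n-1\}$, the \textbf{fundamental quasisymmetric
function} $F_S$ is the sum of $x_{i_1}\cdots x_{i_n}$ over
$i_1\leq\cdots\leq i_n$ with $i_j<i_{j+1}$ for all $j\in S$.
\end{dfn}

\subsection{Two Symmetric Function Identities}

\begin{prop}\label{p-basic}
The series $E(w)=\sum_{n\geq0}e_nw^n$ satisfies
$$E(w)H(-w)=1,\qquad
E(w)\left[X-\frac{1-\frac1q}{z}\right]=E(w)\,\frac{1+w/(qz)}{1+w/z}.$$
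\end{prop}

\begin{proof}
We have $E(w)=\prod_i(1+wx_i)$ and $H(w)=\prod_i(1-wx_i)^{-1}$, which gives
the first identity. Also $\log E(w)=\sum_{r\geq1}(-1)^{r-1}p_rw^r/r$, and
the substitution adds $\log(1+w/(qz))-\log(1+w/z)$ to this sum.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The generating function}
Take indeterminates $u,v$, put $y_1=u+v$ and $y_2=-uv$, and let
$$D(w)=1+y_1w-y_2w^2=(1+uw)(1+vw).$$
Define $\Phi$ and $c_0,c_1,\dots$ by
$$\Phi=\prod_{i}D(x_i),\qquad \frac{1}{D(w)}=\sum_{n\geq0}c_n(-w)^n.$$
The two expressions for $D$ give, respectively,
\begin{align}
\Phi&=\sum_{k,l\geq0}(-1)^km_{2^k1^l}\,y_2^ky_1^l,&
c_n&=\sum_{2k+l=n}\binom{k+l}{k}y_2^ky_1^l,\label{e-y}\\
\Phi&=E(u)E(v),&
c_n&=\frac{u^{n+1}-v^{n+1}}{u-v}.\label{e-uv}
\end{align}
We compute with power series in $u,v$ whose coefficients lie in
$\Lambda((z))$. Every sum over $n$ below converges there, because $c_n$ is
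homogeneous of degree $n$ in $u,v$.

\begin{prop}\label{p-gf}
We have
\begin{equation}\label{e-gf}
\Phi=\sum_{n\geq0}c_ne_n+qy_2\sum_{n\geq0}c_nC_{n+2}\Phi.
\end{equation}
\end{prop}

\begin{proof}[Reduction of Theorem \ref{t-main} to Proposition \ref{p-gf}]
By \eqref{e-y},
$$y_2\sum_{n\geq0}c_nC_{n+2}
=\sum_{i\geq1}\sum_{j\geq0}\binom{i-1+j}{i-1}y_2^iy_1^j\,C_{2i+j}.$$
Since $y_1$ and $y_2$ are homogeneous and algebraically independent, we may
compare the coefficients of $y_2^ky_1^l$ in \eqref{e-gf}. The result is
Theorem \ref{t-main}.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Proposition \ref{p-gf}]
By Proposition \ref{p-basic}, the substitution in \eqref{e-C} multiplies
$\Phi=E(u)E(v)$ by $D(1/(qz))/D(1/z)$. Therefore
$$qC_{n+2}\Phi=-\left(-\frac1{qz}\right)^{n}
\Phi\,\frac{D(1/(qz))}{D(1/z)}\,H(z)\Bigg|_{z^2}.$$
Multiply by $c_n$ and sum over $n$. As $\sum_nc_n(-1/(qz))^n=1/D(1/(qz))$,
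the numerator cancels, leaving
\begin{equation}\label{e-cancel}
q\sum_{n\geq0}c_nC_{n+2}\Phi=-\Phi\,\frac{H(z)}{D(1/z)}\Bigg|_{z^2}
=-\Phi\sum_{n\geq0}(-1)^nc_nh_{n+2}.
\end{equation}
By \eqref{e-uv}, $-y_2c_n$ is the value at $r=n+2$ of
$(vu^r-uv^r)/(u-v)$. This fraction equals $-1$ at $r=0$ and vanishes at
$r=1$. Hence
\begin{align*}
qy_2\sum_{n\geq0}c_nC_{n+2}\Phi
&=\Phi\left(1+\frac{vH(-u)-uH(-v)}{u-v}\right)\\
&=\Phi-\frac{uE(u)-vE(v)}{u-v}
=\Phi-\sum_{n\geq0}c_ne_n,
\end{align*}
where the second line uses $\Phi H(-u)=E(v)$ and $\Phi H(-v)=E(u)$.
\end{proof}

This completes the proof of Theorem \ref{t-main}.

\begin{rem}\label{r-credit}
The cancellation in \eqref{e-cancel} has two antecedents. First, a quadratic
factor of the same kind cancels in the computation of Qu and Xin, after
their partial fraction decomposition. Second, Haglund, Morse, and Zabrocki
\cite[Proposition 3.6]{HMZ} showed that the Bernstein operator
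$S_af=f[X-1/z]H(z)|_{z^a}$ equals
$(-q)^{a-1}\sum_{n\geq0}C_{a+n}e_n^{\perp}$. Since
$e_n^\perp\Phi=c_n\Phi$, equation \eqref{e-cancel} is the case $a=2$ of
their identity applied to $\Phi$.

This also explains why the recursion exists. In terms of $S_2$,
equation \eqref{e-gf} reads $\Phi=\sum_nc_ne_n+uv\,S_2\Phi$. As $S_2$ adds a
first row of length two to a Schur function, this is the dual Cauchy
identity $\Phi=\sum_{\lambda_1\leq2}s_\lambda[X]s_{\lambda'}(u,v)$, split
into the terms with $\lambda_1\leq1$ and those with $\lambda_1=2$.
\end{rem}

\section{The Parking Function Interpretation}

Corollary \ref{c-pf} follows from Theorem \ref{t-shuffle} on applying
$\nabla$ to the next expansion.

\begin{prop}
For integers $k\geq1$ and $l\geq0$,
$$(-1)^km_{2^k1^l}=\sum_{\alpha\vDash 2k+l}W_{k,l}(\alpha)\,C_\alpha.$$
\end{prop}

\begin{proof}
Substitute \eqref{e-gf} into itself repeatedly. Each substitution brings a
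factor $y_2$, so the process converges. After expanding each $e_n$ by
\eqref{e-en}, we get
$$\Phi=\sum_{\alpha}C_\alpha\sum_{r=0}^{l(\alpha)}q^r
\left(\prod_{i=1}^{r}y_2c_{\alpha_i-2}\right)
c_{\alpha_{r+1}+\cdots+\alpha_{l(\alpha)}},$$
where $\alpha$ runs over all compositions and $c_{-1}=0$.

Give a square the weight $y_1$ and a domino the weight $y_2$. By
\eqref{e-y}, $c_n$ enumerates the tilings of $n$ cells, so $y_2c_{a-2}$
enumerates the tilings of $a$ cells that end in a domino. By concatenation,
the factor multiplying $q^r$ above enumerates the tilings $T$ of $|\alpha|$
cells with $run(\alpha,T)\geq r$. Each $T$ therefore contributes
$[run(\alpha,T)+1]_q$ times its weight to the inner sum. Taking the
coefficient of $y_2^ky_1^l$ gives the result.
\end{proof}

\end{document}
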